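\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}[1]{T\langle #1\rangle}
\DeclareMathOperator{\mdr}{mdr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title[A short proof of the defect bound]{Generic splitting types through eighteen lines:\\ a short proof of the defect bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anghel and Stan showed that, for at most eighteen complex lines, the intersection lattice determines the generic splitting type of the logarithmic bundle. Their step from sixteen to eighteen lines has two halves: a bound $\nu\le4$ for the defect of a critical arrangement, and a machine enumeration at defects one to four. We give a much shorter proof of the first half, which uses no computer. Its main tools are a centre attached to an invariant line with few intersection points, and one weighted computation which excludes every multiple line of the inflection curve. We do not simplify the second half. It is quoted, as is the theorem for sixteen lines.
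\end{abstract}

\maketitle

\section{Introduction and main results}

For an arrangement $\cA$ of $d$ lines in $\PP^2_\CC$, write $\T\cA$ for the bundle of Jacobian syzygies and $\mdr(\cA)$ for the lowest degree of such a syzygy. The restriction of $\T\cA$ to a general line is
\[
\cO(-k)\oplus\cO(k+1-d),\qquad k=k(\cA)=\min\{\mdr(\cA),\lfloor (d-1)/2\rfloor\}
\]
\cite[Proposition~2.1]{AS16}. Cook, Harbourne, Migliore and Nagel asked whether $k$ depends only on the intersection lattice \cite[Question~7.12]{CHMN}.

\begin{theorem}[Anghel--Stan \cite{AS18}]\label{thm:main}
If $\cA$ and $\cB$ have at most eighteen lines and isomorphic lattices, then $k(\cA)=k(\cB)$.
\end{theorem}

This implies Terao's conjecture in the same range; for seventeen lines that conjecture was also proved in \cite{MSS}. The extension to twenty lines \cite{AS20} takes Theorem~\ref{thm:main} as an input. For twenty-one lines the statement is false \cite{AAS}.

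\subsection{The finite statements}
Call $\cA$ \emph{critical} if it has seventeen lines, at most eight intersection points on each line, and $\mdr(\cA)=7$. Its \emph{defect} is the lattice invariant $\nu=c_2(\T\cA)-63$. The purpose of this paper is a new proof of the following result, which is \cite[Theorem~1.4]{AS18}.

\begin{theorem}[Defect bound]\label{thm:defect}
A critical arrangement has $\nu\le4$.
\end{theorem}

Theorem~\ref{thm:main} follows from it and from two computer-assisted results.
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item Theorem~\ref{thm:main} holds for at most sixteen lines \cite[Theorem~B]{AS16}.
\item If $\cA$ is critical and $1\le\nu\le4$, then every arrangement with the lattice of $\cA$ is critical \cite[Theorems~1.3, 11.1, 14.1, 15.5 and Lemma~15.1]{AS18}.
\end{enumerate}
We have found no way to avoid (Q2), which is a substantial part of \cite{AS18}. \emph{This paper therefore falls short of an independent proof of Theorem~\ref{thm:main}.} What it replaces is the whole of Appendices~A and~B of \cite{AS18}, including their two catalogs of critically fixed maps, the test of $6\,696$ incidence matrices, and the subresultant and Gr\"obner basis certificates. Our proof of Theorem~\ref{thm:defect} quotes no result of \cite{AS18}.

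\medskip\noindent\emph{Logical structure.}
The defect is the length of a scheme $Z$, and a certain quartic $R$ lies in the square of the ideal of $Z$. The cases are these.
\begin{center}\small
\begin{tabular}{lll}\toprule
Quartic $R$, with $\nu\ge5$ & Excluded by & Where\\\midrule
a multiple line & weighted initial forms & Proposition~\ref{prop:lines}\\
a double conic & fixed-point indices & Proposition~\ref{prop:conic}\\
four lines, three concurrent & a parabolic fixed point & Section~\ref{sec:triple}\\
four general lines & centres and polar curves & Section~\ref{sec:four}\\
a conic and two lines & centres and a count of slopes & Sections~\ref{sec:CLM}, \ref{sec:grid}\\
any other reduced quartic & lengths at singular points & Lemma~\ref{lem:three}\\\bottomrule
\end{tabular}
\end{center}

\noindent\emph{Methods.}
The quartic $R$, the reduction and Lemma~\ref{lem:Z} come from \cite{AS16}, which builds on the inflection curve of \cite{Per}. From \cite{AS18} we take, and reprove, the resonance relation, the second-intersection map of a conic, the three reduced configurations, the parabolic obstruction, and the first analysis of which residual lines are invariant. That paper also uses polar curves, and weighted forms in special cases. The inequality in Proposition~\ref{prop:centre} is an instance of Abe's bound \cite{Abe}, and its equality case is related to universal derivations \cite{AMRW}.

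The ingredients not in \cite{AS18} are the centre of an invariant line, the uniform exclusion of multiple lines, the polar count in Section~\ref{sec:four}, and Lemma~\ref{lem:grid}. Analogous configurations in degree eight are treated in \cite[\S\S9--13]{AS20}, and we claim no priority over the techniques used there.

\subsection{Notation}
The number of lines of $\cA$ through a point $p$ is $m_p$, and $p$ is a \emph{vertex} if $m_p\ge2$. The number of vertices on $H\in\cA$ is $r_H$. Summing over vertices, $\sum(m_p-1)=c_2(\T\cA)+d-1$, which equals $79+\nu$ in the critical case. The \emph{index} of a simple fixed point $p$ of a rational map $f$ is $1/(1-f'(p))$. If all fixed points are simple, the indices add up to $1$ \cite[\S12]{Mil}.

\section{Reduction to seventeen lines}

Put $\cA_H=\cA\setminus\{H\}$. By \cite[Proposition~2.9]{AS16}, the difference $\mdr(\cA)-\mdr(\cA_H)$ is $0$ or $1$. It is $0$ if $d-1-r_H>\mdr(\cA_H)$, and when it is $0$ we have $r_H\le\mdr(\cA)+1$.

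\begin{proposition}\label{prop:red}
If Theorem~\ref{thm:main} fails, then a critical arrangement with $\nu\ge1$ has the same lattice as a non-critical one.
\end{proposition}

\begin{proof}
Choose a counterexample with $d$ minimal and $s=k(\cA)<k(\cB)$. Then $\mdr(\cA)=s<\mdr(\cB)$ and $d\ge2s+3$. For each $H$, minimality gives $k(\cA_H)=k(\cB_H)\ge s$. Hence $\mdr(\cA_H)=s$ and $r_H\le s+1$. If $d\ge2s+4$, then $k(\cB_H)=s$ forces $\mdr(\cB_H)=s$, and $d-1-r_H>s$ gives $\mdr(\cB)=s$, which is false. So $d=2s+3$, and (Q1) gives $s=7$. Finally, $\T\cB(8)$ is semistable with $c_1=0$ and $c_2=\nu-1$, so $\nu\ge1$ by Bogomolov's inequality.
\end{proof}

\section{The critical foliation}

From now on $\cA$ is critical, and its lines are called \emph{old}. An old line missing $p$ has at least $m_p$ vertices, so $m_p\le8$.

Let $\theta$ be a syzygy of degree seven, viewed as a derivation, and let $E$ be the Euler derivation. We use the following elementary facts \cite[Lemma~4.1, Proposition~4.2]{AS16}. The foliation defined by $\theta$ has finitely many singular points and leaves the old lines invariant. As a section of $\T\cA(7)$, $\theta$ has a zero scheme $Z$ of length $\nu$. The form $F=\det(E,\theta,\nabla_\theta\theta)$ of degree $21$ is nonzero, depends only on $\theta$ modulo $E$, and is divisible by every invariant line. Removing the old lines from $F$ leaves the \emph{residual quartic} $R$.

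In an affine chart centred at $p$, let $X=A\partial_x+B\partial_y$ define the foliation. Every invariant line through $p$ divides $\Phi=xB-yA$. The local equation $D$ of $F$ satisfies
\begin{gather}
D=AX(B)-BX(A)=A^2B_x+AB(B_y-A_x)-B^2A_y,\label{eq:D}\\
xD=AX(\Phi)-\Phi X(A).\label{eq:Phi}
\end{gather}
At a singular point, let $J$ be the linear part of $X$. Then $D$ starts with the quadratic form $v\mapsto\det J\cdot\det(v,Jv)$, which may vanish, and \eqref{eq:Phi} gives
\begin{equation}\label{eq:J0}
J=0\ \Longrightarrow\ \mult_pD\ge\mult_p\Phi+2.
\end{equation}

On an invariant line $L$, the tangential component of $\theta$ is a nonzero form $\tau_L$ of degree eight, whose zeros are the singular points on $L$. On a non-invariant line, the normal component is a nonzero form of degree seven. We denote its order at $p$ by $\beta_p$. If $m$ invariant lines pass through $p$, restricting $\Phi$ to the line shows that
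\begin{equation}\label{eq:beta}
\beta_p\ge m-1.
\end{equation}

Let $\xi_1,\xi_2$ be a local basis of the vector fields tangent to $\cA$, and write $X=h_1\xi_1+h_2\xi_2$. Then $I_Z=(h_1,h_2)$; we write $n_p$ for its colength at $p$. Off the old lines take $\partial_x,\partial_y$, and on a single old line $y=0$ take $\partial_x,y\partial_y$. At a vertex both $\xi_i$ vanish. The fields $\nabla_{\xi_i}\xi_j$ are again tangent to $\cA$, so up to a unit
\begin{equation}\label{eq:R}
R=h_1X(h_2)-h_2X(h_1)+\Psi(h_1,h_2),
\end{equation}
where $\Psi$ is a cubic form with regular coefficients. In particular $R\in I_Z^2$.

\begin{lemma}\label{lem:Z}
Let $p\in Z$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\mult_pR=2$, then $n_p=1$ and $m_p\le1$. If moreover $m_p=1$, the tangent cone of $R$ consists of the old line and $\ker J$.
\item If $R$ has an ordinary triple point at $p$ and $n_p\ge2$, then $m_p\le1$.
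\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_i$ be the linear part of $h_i$. If $n_p\ge2$, the $\ell_i$ are proportional, so $\ell_1Y(\ell_2)-\ell_2Y(\ell_1)=0$ for every field $Y$. Thus the quadratic part of \eqref{eq:R} vanishes if $n_p\ge2$. It also vanishes at a vertex, where $J=0$. If both conditions hold, the cubic part is that of $\Psi(\ell_1,\ell_2)$, a cube. On a single old line, the quadratic part is $\ell_1(\ell_1\partial_x\ell_2-\ell_2\partial_x\ell_1)$, a multiple of $\ell_1y$.
\end{proof}

\begin{lemma}\label{lem:sing}
Let $p$ be a singular point of the foliation at which $F$ has a reduced tangent cone. If $\mult_pF=2$, then $J$ is invertible and the two tangents are its eigenlines. If $\mult_pF\ge3$ and all branches but at most one are invariant lines, then $J$ is a nonzero scalar.
\end{lemma}

\begin{proof}
The first claim follows from the quadratic part of $D$. Three invariant lines make $J$ scalar, and $J\ne0$ by \eqref{eq:J0}. There remains a triple point with two invariant lines. There $X=xa\partial_x+yb\partial_y$ and
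\[
D/xy=aX(b)-bX(a)+ab(b-a).
\]
If $b(p)=0$, the linear part of the right side is a multiple of $y$, against the hypothesis. Likewise $a(p)\ne0$. As the constant term vanishes, $a(p)=b(p)$.
\end{proof}

\begin{lemma}[Resonance]\label{lem:res}
Let $L$ be a non-invariant line dividing $F$. Every $p\in L$ with $\beta_p\ge1$ is singular. If $J$ is invertible, has $L$ as an eigenline with eigenvalue $\lambda$, and has second eigenvalue $\mu$, then $\beta_p\ge2$ and $\mu=-(\beta_p-1)\lambda$. In particular $J$ is never a nonzero scalar.
\end{lemma}

\begin{proof}
Put $L=\{y=0\}$ and $B(x,0)=cx^\beta+\cdots$. If $A(p)\ne0$, then $D(x,0)$ has order $\beta-1$ by \eqref{eq:D}, whereas it is zero. In the second situation $B_x(p)=0$, and the coefficient of $x^{\beta+1}$ in $D(x,0)$ is $c\lambda((\beta-1)\lambda+\mu)$.
\end{proof}

\section{Invariant lines and their centres}

Let $L=\{z=0\}$ be invariant. After subtracting a multiple of $E$ we have $\theta(z)=0$. Expand
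\[
(\theta(x),\theta(y))=\theta_0+z\theta_1+z^2\theta_2+\cdots,
\]
where $\theta_i$ is a pair of binary forms of degree $7-i$. The pair $\theta_0=(A_0,B_0)$ defines a rational self-map $f_L$ of $L$, and $\tau_L=xB_0-yA_0$. In the chart $x=1$ the foliation has $\dot z=-zA_0+O(z^2)$ and $\dot y=B_0-yA_0+O(z)$. So a singular point with eigenvalues $\lambda\ne0$ along $L$ and $\mu\ne0$ across $L$ is a fixed point of index $\mu/\lambda$.

\begin{proposition}\label{prop:centre}
No invariant line is a multiple component of $F$. Let $\cC\supset\cA\cup\{L\}$ be a set of invariant lines, and let the other lines of $\cC$ meet $L$ in $r$ points. Then $r\ge|\cC|-13$. If equality holds, then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f_L$ has degree seven and $\tau_L$ has simple zeros. A point of $L$ on two or more other lines of $\cC$ is a fixed point of index $1$.
\item There is a point $o\notin L$, the \emph{centre} of $L$, with the following properties in coordinates where $o=(0:0:1)$. First, $\theta_1=0$. Second, if $\alpha(x,y)=c_iz$ are the other lines of $\cC$ through a point of $L$, then $\sum c_i=0$. Third, the quotient $R_\cC$ of $F$ by the lines of $\cC$ has no term linear in $z$.
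\item If $R_\cC$ is a product of lines meeting $L$ in distinct points, they all pass through $o$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Delta=\det(\partial_x\theta_0,\partial_y\theta_0)$, a form of degree twelve. By Euler's identity, the restriction of $F/z$ to $L$ is $\tau_L\Delta/7$.

Suppose that $d_p\ge1$ other lines of $\cC$ pass through $p\in L$, and choose coordinates in which they are $x=c_iz$. Their product divides $\theta(x)$. So the first entries of $\theta_0$ and $\theta_1$ are
\begin{equation}\label{eq:class}
x^{d_p}g_0\qquad\text{and}\qquad x^{d_p}g_1-\Bigl(\sum c_i\Bigr)x^{d_p-1}g_0
\end{equation}
for some binary forms $g_0,g_1$.

If $\Delta=0$, then $\theta_0=hv$ with $v$ a constant vector and $h\ne0$ of degree seven. By \eqref{eq:class}, $h$ vanishes to order at least $d_p$ at each $p\ne[v]$. This is impossible, since at least nine old lines miss $[v]$. Hence $\Delta\ne0$ and $z^2\nmid F$. Also $\ord_p\Delta\ge d_p-1$, so $|\cC|-1-r\le12$. Assume equality from now on. Then $\ord_p\Delta=d_p-1$, and $\Delta$ has no other zeros.

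(a) We have $y\Delta=7(B_0\partial_xA_0-A_0\partial_xB_0)$. A common zero of $A_0$ and $B_0$, or a zero of $g_0$ at $p$, would therefore give $\Delta$ an extra zero. So $f_L$ has degree seven, fixes each $p$ with local degree $d_p$, and has no other critical points. A multiple zero of $\tau_L$ would be a fixed point of multiplier $1$. By Fatou's theorem \cite[\S10]{Mil}, an infinite critical orbit would converge to it. But all critical points are fixed.

(b) By \eqref{eq:class}, the determinants $\det(\theta_1,\partial_y\theta_0)$ and $\det(\partial_x\theta_0,\theta_1)$ vanish to order at least $d_p-1$ at each $p$. They have degree twelve, so they are constant multiples of $\Delta$. By Cramer's rule,
\[
\theta_1=w_1\partial_x\theta_0+w_2\partial_y\theta_0\qquad\text{with }w_1,w_2\in\CC.
\]
In the coordinates $x+w_1z$, $y+w_2z$, $z$ we get $\theta_1=0$. Then \eqref{eq:class} and $g_0(p)\ne0$ give $\sum c_i=0$. So neither $F/z$ nor the product of the lines of $\cC\setminus\{L\}$ has a term linear in $z$, and the same holds for their quotient.

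(c) The coefficient of $z$ in $\prod(\alpha_i+c_iz)$ is $\sum_ic_i\prod_{l\ne i}\alpha_l$. Evaluating at $\alpha_i=0$ gives $c_i=0$.
\end{proof}

In particular, no old line divides $R$.

\section{Nonreduced residuals}

\subsection{Two local computations}
Let $\Gamma$ be a smooth component of $F$ of multiplicity $k$, parametrized by $\gamma(t)$ near $p=\gamma(0)$. Write $X(\gamma(t))=t^ev(t)$ with $v(0)\ne0$. The line through $p$ with direction $v(0)$ is the \emph{limit line}.

\begin{lemma}\label{lem:trans}
Suppose the limit line is transverse to $\Gamma$. Then $(F/\Gamma^k)|_\Gamma$ has order at least $2e$ at $p$, and more than $2e$ if the limit line is invariant. If $e\ge1$, the image of $J$ lies in the limit line.
\end{lemma}

\begin{proof}
Use $(t,y)\mapsto\gamma(t)+yv(t)$ as local coordinates. Then $X=H\partial_y+y^lG\partial_t$ with $l\ge1$, $H(t,0)=t^e$ and $G(t,0)\not\equiv0$. Since $\nabla_{\partial_y}\partial_y=0$, up to a unit $D=ly^{l-1}H^2G+O(y^l)$. Thus $l=k+1\ge2$, and the restriction in question is a unit times $t^{2e}G(t,0)$. If $t=0$ is invariant, then $G(p)=0$.
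\end{proof}

When the limit line is tangent we use weights. Fix $j\ge1$, give $x$ weight $1$ and $y$ weight $j+1$, and put $w=y/x^{j+1}$. There is a unique integer $\omega$ such that
\[
A=x^\omega a(w)+\cdots,\qquad B=x^{\omega+j}b(w)+\cdots,\qquad \Phi=x^{\omega+j+1}c(w)+\cdots,
\]
where $a,b$ are polynomials, not both zero, $c=b-wa$, and the dots have higher weight. Substitution in \eqref{eq:D} gives $D=x^{3\omega+j-1}P(w)+\cdots$, with
\begin{equation}\label{eq:P}
\begin{aligned}
P&=ja^2b+(ab'-a'b)\bigl(b-(j+1)wa\bigr)\\
&=(j+1)a^2c+(ac'-a'c)(c-jwa).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:deg}
Let $abc\ne0$, $\rho=\deg a$ and $\sigma=\min\{\deg b,\deg c\}$. Then $P\ne0$, and its degree is $2\rho+\sigma$ if $\sigma\le\rho$, and $\rho+2\sigma-1$ otherwise. In low degrees the possibilities are
\[
\begin{array}{c|c|c|c}
\deg P&2&3&4\\\hline
(\rho,\sigma)&(1,0)&(1,1),\ (0,2)&(2,0),\ (1,2).
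\end{array}
\]
\end{lemma}

\begin{proof}
Let $w\to\infty$. If $b/a\sim\kappa w^n$ with $n\le0$, then $P/a^3\sim(j-(j+1)n)\kappa w^n$. If $c/a\sim\kappa w^n$ with $n\le0$, then $P/a^3\sim(j+1-jn)\kappa w^n$. Otherwise either $b/a\sim\kappa w$ with $\kappa\ne0,1$, and $P/a^3\sim\kappa(\kappa-1)w$; or $b/a\sim\kappa w^n$ with $n\ge2$, and $P/a^3\sim n\kappa^2w^{2n-1}$.
\end{proof}

\subsection{Multiple lines}

\begin{lemma}\label{lem:line}
Let $R=L^kS$, where $L$ is a non-invariant line, $k\ge1$ and $L\nmid S$. Let $p\in L$ have $\beta_p\ge1$. Put $s=\ord_pS|_L$ and $e=\ord_pX|_L$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k=1$ and $e\ge2$, then $m_p+s\ge4$.
\item If $k\ge2$, then either $s=1$ and $\beta_p\le2$, or $s=2$ and $\beta_p\le5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=m_p$, $\beta=\beta_p$ and $L=\{y=0\}$. Note that $s\le4-k$.

\emph{Transverse limit line.} Here $e=\beta$. Lemma~\ref{lem:trans} and \eqref{eq:beta} give $2\beta\le m+s\le\beta+1+s$. This proves (a), and it proves (b) unless $s=0$. In that case $\beta=1$ and $m=2$. Then $J$ has rank one and two old eigenlines, so its image, the limit line, is old. The strict inequality in Lemma~\ref{lem:trans} gives a contradiction.

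\emph{Tangent limit line.} Use the weights with $j=\beta-e\ge1$. Each old line through $p$ has initial form $x$. The initial form of $S$ has weight at most $s\le3$. So it has degree at most one in $y$, and degree zero if $s\le j$. Therefore
\begin{equation}\label{eq:wt}
3\omega+j-1\le m+s+k(j+1).
\end{equation}
If $P\ne0$, then $\deg P\le k+1$, and $\deg P=k$ when $s\le j$.

The series $u=A/B\in\CC((x))[[y]]$ satisfies $u_y+uu_x=-D/B^3\equiv0\pmod{y^k}$. This determines the coefficients of $y,\dots,y^k$ in $u$ recursively from $u(x,0)$. The coefficient of $y^i$ has a pole of order at most $j+i(j+1)$, and the term of that order depends only on the leading term of $u(x,0)$. Scale $y$ so that this leading term is $x^{-j}$. Taking lowest weights in $A=uB$ gives
\begin{equation}\label{eq:cong}
b\equiv ga\pmod{w^{k+1}},
\end{equation}
where $g$ is the power series with $g(0)=1$ and $jg+g'(g-(j+1)w)=0$. Explicitly, $g=1-\sum_{n\ge1}g_nw^n$ with
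\begin{equation}\label{eq:g}
g_1=j,\quad \frac{g_2}{g_1}=\frac{j+1}2,\quad \frac{g_3}{g_2}=\frac{4j+2}3,\quad \frac{g_4}{g_3}=\frac{3(3j+1)(3j+2)}{8(2j+1)}.
\end{equation}
The three ratios increase strictly; the last comparison reduces to $17j^2+17j+2>0$.

Let $w^i$ be the largest power of $w$ dividing both $a$ and $b$. If $1\le i\le k$, then \eqref{eq:cong} shows that $abc\ne0$ and that $P/a^3$ vanishes to order at least $k-i$. So $w^{k+2i}$ divides $P\ne0$, which is impossible. If $i>k$, then $\omega+j\ge(k+1)(j+1)$, and \eqref{eq:wt} gives $m+s\ge4k+3$. This proves (a) in that case, and for $k\ge2$ it contradicts $m\le8$.

So let $i=0$, that is, $\omega=e$. For $k=1$, \eqref{eq:wt} reads $m+s\ge3e-2$, proving (a). Let $k\ge2$. If $s>j$, then $k=s=2$ and $j=1$, and \eqref{eq:wt} gives $e\le4$ and $\beta\le5$.

If $s\le j$, then $\deg P=k$. By \eqref{eq:cong}, one of $g$ and $g-w$ agrees through order $k$ with a fraction whose numerator has degree $\sigma$ and whose denominator has degree $\rho$, with $(\rho,\sigma)$ as in Lemma~\ref{lem:deg}. We exclude each pair.
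\begin{itemize}
\item If $\sigma=0$, then $\rho<k$. But $w^k$ has a positive coefficient in $1/g$ and in $1/(g-w)$.
\item The pair $(0,2)$ would give $g_3=0$.
\item For $(1,1)$ and $(1,2)$, the coefficients of $w^{k-2},w^{k-1},w^k$ would form a geometric progression. This contradicts \eqref{eq:g}, since passing to $g-w$ only lowers the first ratio.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:lines}
The quartic $R$ has no multiple line, whatever the defect.
\end{proposition}

\begin{proof}
Such a line is non-invariant by Proposition~\ref{prop:centre}. Since $\deg S\le2$, Lemma~\ref{lem:line}(b) gives $7=\sum\beta_p\le5$.
\end{proof}

\subsection{The doubled conic}

\begin{proposition}\label{prop:conic}
If $R=C^2$ with $C$ a smooth conic, then $\nu\le2$.
\end{proposition}

\begin{proof}
Let $f\colon C\to C$ send a point to the second intersection of its limit line with $C$. In a chart with $C=\{y=x^2\}$, we have $f(x)=\Phi/(xA)$ along $C$. The map is not the identity, since invariance of $C$ would give $0=D|_C=2A^3|_C$ and hence $X|_C=0$.

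By Lemma~\ref{lem:Z}, $Z$ is reduced. At $p\in Z$, either $m_p=0$ and $F/C^2$ is a unit, or $m_p=1$, $e\ge2$ and $(F/C^2)|_C$ has order two. So $p$ is fixed by Lemma~\ref{lem:trans}. We show that every fixed point has multiplier $-1$, $0$, $1/2$ or $3/5$. Each index is then at least $1/2$, so there are at most two fixed points.

Centre the chart at a fixed point and use the weights with $j=1$. Put $m=m_p$. Let $\epsilon=1$ if $y=0$ is old and $\epsilon=0$ otherwise. The initial form of $D$ is a scalar times $N(y-x^2)^2$, where $N=x^{m-\epsilon}y^\epsilon$. If $p$ is singular and $J=0$, then by \eqref{eq:J0} $\Phi$ is a unit times the product of the old lines through $p$, so its initial form is a scalar times $N$.

\emph{First, $a(1)\ne0$.} Otherwise $f(0)=0$ forces $c(1)=0$, so $y-x^2$ divides the leading part of $X$, and $p$ is singular.

If $J=0$, then $c=0$, because $N$ is a monomial. So the leading part of $X$ is $h(x\partial_x+y\partial_y)$ with $(y-x^2)\mid h$. By \eqref{eq:Phi}, $D$ then has initial form $Nh\bigl((m-1)h-xh_x-yh_y\bigr)$ up to a scalar. This contains $y-x^2$ to an odd power, a contradiction.

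If $J\ne0$, the leading part of $X$ is proportional to $(y-x^2)\partial_y$ or to $(y-x^2)(\partial_x+\kappa x\partial_y)$. So $J$ has rank one and kernel $y=0$, and $m\le2$. This kernel is old. For $p\in Z$ that follows from Lemma~\ref{lem:Z}(a). For $p\notin Z$, either there are two old eigenlines, or there is one and the eigenvalue across it is nonzero. Hence $y\mid B$, which leaves the second form with $\kappa=0$. Then $J$ is nilpotent, $m=1$, and $I_Z=(A,B/y)\subset(y,x^2)$, although $Z$ is reduced.

\emph{The multiplier is therefore $c(1)/a(1)$.} It is $-1$ if $b=0$, and $0$ if $c=0$. Otherwise $P$ is a nonzero multiple of $w^\epsilon(w-1)^2$, and $w^\epsilon$ divides $b$ and $c$. The pair $(\rho,\sigma)=(0,2)$ would give $\omega\ge3$, hence $J=0$ and $\deg c\le1$, which is absurd. By Lemma~\ref{lem:deg} we may take $a=w-w_0$, and $b$ or $c$ equals $\kappa w^\epsilon$. Now \eqref{eq:P} gives:
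\[
\begin{array}{l|l|c|c}
&P/(\kappa w^\epsilon)&(w_0,\kappa)&\text{multiplier}\\\hline
b=\kappa&3w^2-4w_0w+w_0^2-\kappa&(3/2,-3/4)&1/2\\
c=\kappa&3w^2-5w_0w+2w_0^2-\kappa&(6/5,-3/25)&3/5\\
b=\kappa w&w^2-w_0^2-\kappa w_0&\text{none}&\\
c=\kappa w&2w^2-3w_0w+w_0^2-\kappa w_0&(4/3,-1/6)&1/2
\end{array}
\]
This proves the claim about the multipliers.
\end{proof}

\section{Reduced residuals}

\subsection{The three configurations}

\begin{lemma}\label{lem:three}
If $R$ is reduced and $\nu\ge5$, then $R$ is one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item four lines with one triple point $p$, where $n_p=2$, $Z_p$ lies on one of the lines, and the three nodes belong to $Z$;
\item four lines in general position, with at least five nodes in $Z$;
\item a smooth conic and two lines, with five nodes, all in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $p\in Z$, write $R$ as a quadratic form in $h_1,h_2$ with regular coefficients. Subtracting small general constants from $h_1$ and $h_2$ deforms $R$ to a germ with at least $n_p$ singular points. The total $\delta$-invariant is upper semicontinuous \cite[Chapter~II, \S2.6]{GLS}, so $n_p\le\delta_p(R)$. By the genus formula, $R$ has at least three components. They are lines or conics, hence smooth.

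A double point has $n_p\le1$ by Lemma~\ref{lem:Z}. If $h_1,h_2$ both have multiplicity at least two, then $R$ consists of four concurrent lines. The quadratic parts of $h_1,h_2$ are then coprime, so $\nu=4$. Otherwise $I_Z=(y,x^{n_p})$ in suitable analytic coordinates. Give $x$ weight $1$ and $y$ weight $n_p$. A smooth branch $\Gamma$ has weight $t_\Gamma=\operatorname{length}(Z_p\cap\Gamma)\le n_p$, so $2n_p\le\sum t_\Gamma$. Also $\min\{t_\Gamma,t_{\Gamma'}\}\le(\Gamma\cdot\Gamma')_p$.

At an ordinary triple point this gives $n_p\le2$, with equality only if some $t_\Gamma=2$. At a quadruple point, or at a triple point where a line touches the conic, it gives $n_p\le3$. So two lines meeting on the conic give $\nu\le2+2$ or $\nu\le3+1$. Only the listed cases remain.
\end{proof}

No old line divides $R$. So by Lemma~\ref{lem:Z}(a), a node of $R$ which belongs to $Z$ and is formed by two lines lies on no old line.

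\subsection{Four lines, three of them concurrent}\label{sec:triple}
In case (i), let $L$ be the line containing $Z_p$. Then $X|_L$ vanishes to order at least two at $p$, and $m_p\le1$ by Lemma~\ref{lem:Z}(b). Since $m_p+2<4$, Lemma~\ref{lem:line}(a) shows that $L$ is invariant.

In the bases $\xi_1,\xi_2$ above, one sees that $\tau_L$ vanishes to order at least $2+m_p$ at $p$. It also vanishes at the node of $R$ on $L$ and wherever $L$ meets an old line. So the old lines meet $L$ in at most five points. Proposition~\ref{prop:centre}(a), with $\cC=\cA\cup\{L\}$, now says that $\tau_L$ has simple zeros. This excludes (i).

\subsection{Four lines in general position}\label{sec:four}
In case (ii), write $R=L_1L_2L_3L_4$ and $q_{ij}=L_i\cap L_j$. The curve $F$ consists of $21$ distinct lines. Let $\cC$ be the set of all invariant lines.

\emph{Step 1: which lines are invariant.}
Let $L_i$ be invariant. If the old lines met it in at most five points, Proposition~\ref{prop:centre}(c), applied to $\cA\cup\{L_i\}$, would make the other three lines concurrent. So they meet it in at least six points. Since $\deg\tau_{L_i}=8$, there are exactly six, and only two nodes on $L_i$ belong to $Z$.

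Let $L_i$ be non-invariant. Lemmas~\ref{lem:sing} and~\ref{lem:res} give two facts about its normal component.
\begin{itemize}
\item A zero which lies on no other non-invariant $L_j$ lies on exactly one invariant line and has order at least two.
\item If $q_{ij}\in Z$ and $L_j$ is also non-invariant, the two orders there satisfy $(\beta-1)(\beta'-1)=1$, so both equal two.
\end{itemize}
A line with three nodes in $Z$ is therefore non-invariant, with orders $3,2,2$ at the nodes and no other singular point. Its node of order three lies on an invariant $L_j$. Hence $\nu=5$. We number the lines so that $q_{12}\notin Z$ and $L_1$ is invariant; then $L_3$ and $L_4$ are not.

\emph{Step 2: $L_2$ is not invariant.}
Otherwise $|\cC|=19$. As $\tau_{L_1}$ vanishes at $q_{13}$ and $q_{14}$, the other lines of $\cC$ meet $L_1$ in only six points. By Proposition~\ref{prop:centre}(c), the centre of $L_1$ is $q_{34}$, which lies on no line of $\cC$. By part (b), each of the six points therefore lies on at least two other lines of $\cC$, and so has index $1$. By Lemma~\ref{lem:res}, the indices at $q_{13}$ and $q_{14}$ are $-1$ or $-1/2$. The eight indices add up to at least $4$ instead of $1$.

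\emph{Step 3: the combinatorics of $\cC=\cA\cup\{L_1\}$.}
Besides $q_{23}$ and $q_{24}$, the line $L_2$ has one singular point $q$, with $\beta_q=3$. As $q\notin Z$, the unique invariant line $H_0$ through $q$ is old. In particular $q_{12}$ is a regular point.

By Lemma~\ref{lem:sing}, every singular point is nondegenerate. So each line of $\cC$ has eight singular points. All of them are vertices of $\cC$, except $q_{13}$, $q_{14}$ and $q$. For the rest of this subsection, multiplicities refer to $\cC$, and $t_m$ is the number of vertices of multiplicity $m$. The lines $L_1$, $H_0$ and the other sixteen have $6$, $7$ and $8$ vertices respectively. Hence
\begin{equation}\label{eq:sums}
\sum_{p\in H}(m_p-2)=11,\ 10,\ 9\quad\text{respectively},
\end{equation}
the sum being over vertices. Over all vertices, $\sum m_p=141$, $\sum m_p(m_p-1)=306$ and $\sum(m_p-1)=84+6$. So there are $51$ vertices, and
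\begin{equation}\label{eq:count}
\sum(m_p-2)(m_p-4)=9,\qquad \sum(m_p-2)(m_p-3)=48.
\end{equation}

\emph{Step 4: polar curves.}
Take $L_2L_3L_4=xyz$. A vertex $p=(p_1:p_2:p_3)$ of $\cC$ lies on no side of this triangle. The octic $\det(p,E,\theta)$ vanishes at the singular points, and at those regular points whose tangent line contains $p$. Dividing it by the invariant lines through $p$ gives a curve $C_p$ of degree $8-m_p$.

At the corner $(1:0:0)$, Lemma~\ref{lem:res} shows that $J$ is proportional to $y\partial_y-z\partial_z$. So $C_p$ is smooth there with tangent $p_3y+p_2z=0$, and similarly at the other corners. Thus $C_p$ contains the three corners and no side, and $m_p\le6$.

Suppose $p\notin L_1$ and $m_p\ge5$. Then $C_p$ also contains $q_{13}$ and $q_{14}$, so it is a cubic. Its tangents at the corners give
\[
C_p\equiv(p_1yz+p_2xz+p_3xy)\,\ell\pmod{xyz}
\]
for a linear form $\ell$. This form vanishes at $q_{13}$ and $q_{14}$, hence at $q_{12}$. But $q_{12}$ is regular with tangent line $L_1\not\ni p$, a contradiction. So every vertex of multiplicity five or six lies on $L_1$, and $3t_5+4t_6\le11$.

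If $m_p=6$, the conic $C_p$ meets $L_2$ only at two corners. It misses $q$, so $p=L_1\cap H_0$. Hence $t_6\le1$.

\emph{Step 5: the contradiction.}
By \eqref{eq:count}, $t_3=3t_5+8t_6-9$ and $t_4=24-3t_5-6t_6$.

If $t_6=0$, then $t_5=3$ and $t_3=0$. Five old lines miss the quintuple points, and for them the sum \eqref{eq:sums} is even. But it is even only for $H_0$.

If $t_6=1$, then $t_5\le2$ and $t_4=18-3t_5$. Each quadruple point is joined to the sextuple point by an invariant line, since otherwise \eqref{eq:beta} would give $5+3\le7$. By \eqref{eq:sums}, the six lines through the sextuple point carry at most
\[
\tfrac12(7-3t_5)+3+4\cdot2<18-3t_5
\]
quadruple points. This excludes (ii).

\subsection{A conic and two lines}\label{sec:CLM}
In case (iii), write $R=CLM$. Suppose that $L$ is not invariant, and let $p\in L\cap C$. If $p$ were on an old line, then $L=\ker J$ by Lemma~\ref{lem:Z}(a), against Lemma~\ref{lem:line}(a). So Lemma~\ref{lem:sing} applies. Take $L=\{y=0\}$, let $x=0$ be tangent to $C$, and write $J=\operatorname{diag}(\lambda,\mu)$ and $A(0,y)=\kappa y^2+\cdots$. Then
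\[
D(0,y)=-\kappa\mu(\lambda+\mu)y^3+\cdots.
\]
This has order exactly three, so $\lambda+\mu\ne0$, and $\beta_p\ge3$ by Lemma~\ref{lem:res}. The three nodes on $L$ give $3+3+2\le7$, which is absurd.

So $L$ is invariant, and so is $M$. At a node which lies on an old line, $\tau_L$ has a multiple zero, because $L=\ker J$. In all cases, then, the old lines meet $L$ in at most five points. By Proposition~\ref{prop:centre} there are exactly five, and none is a node. The same holds for $M$.

Now apply Proposition~\ref{prop:centre} to $\cC=\cA\cup\{L,M\}$, with $r=6$. No old line passes through $L\cap M$, so by part (b) the centre of $L$ lies on $M$, and conversely. Choose coordinates in which $L=\{x=0\}$ has centre $(1:0:0)$ and $M=\{y=0\}$ has centre $(0:1:0)$. Write each old line as $z=uy+vx$. The pairs $(u,v)$ form a set $N\subset U\times V$ with $|U|=|V|=5$. We call the subsets with fixed $u$ \emph{rows}, and those with fixed $v$ \emph{columns}.

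By part (b), the values $v$ in each row add up to zero, and so do the values $u$ in each column. Next normalize $\theta(y)=0$. The seven singular points of $L$ other than $L\cap M$ are the roots of $\theta(z)(0,1,u)$. They add up to zero, since $\theta(z)$ has no term linear in $y$. The two on $C$ add up to zero, since $C=R_\cC$ has no such term. Therefore the elements of $U$ add up to zero, and likewise those of $V$.

Finally, an old line has at most eight singular points, two of them on $L\cup M$. So each point of $N$ \emph{sees at most six slopes}: the lines joining it to the points of $N$ outside its row and column have at most six slopes. The next lemma excludes (iii).

\section{Seventeen points in a grid}\label{sec:grid}

\begin{lemma}\label{lem:grid}
Let $U,V\subset\CC$ have five elements and sum zero. Let $N\subset U\times V$ have seventeen points, and suppose that each row and each column of $N$ has sum zero. Then some point of $N$ sees at least seven slopes.
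\end{lemma}

\begin{proof}
Suppose not. A proper nonempty zero-sum subset of $U$ is $\{0\}$, a pair $\{\pm u\}$, or the complement of one of these. So $U$ splits into blocks, of sizes $5$, $1+4$, $2+3$ or $1+2+2$, whose unions are its zero-sum subsets. The same holds for $V$. The complement $N'$ of $N$ is a union of products of blocks and has eight points. Up to exchanging $U$ and $V$, the ways to obtain eight are:
\[
\begin{array}{cc|l}
U&V&\text{sizes of the products in }N'\\\hline
2+3&1+4&8\\
1+4&1+4&4+4\\
1+2+2&1+4&8,\quad 4+2+2\\
1+2+2&2+3&4+4,\quad 6+2\\
1+2+2&1+2+2&4+4,\quad 4+2+2,\quad 2+2+2+2
\end{array}
\]
After scaling, and exchanging $U$ and $V$ if necessary, we are in one of these cases.
\begin{enumerate}
\item Three rows are full.
\item $N=(U^*\times V^*)\cup\{(0,0)\}$, where $U^*=U\setminus\{0\}$ and $V^*=V\setminus\{0\}$.
\item $U=\{0,\pm1,\pm a\}$. Rows $\pm1$ are full, rows $\pm a$ are $\{\pm1\}$, and row $0$ is $V\setminus\{\pm1\}$.
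\item $U=\{0,\pm1,\pm a\}$ and $V=\{0,\pm1,\pm b\}$. The set $N'$ consists of the four points $(\pm a,\pm b)$ together with
\begin{enumerate}
\item the four points $(\pm1,\pm1)$; or
\item $(\pm a,0)$ and $(0,\pm b)$; or
\item $(0,\pm1)$ and $(0,\pm b)$; or
\item $(\pm1,0)$ and $(0,\pm1)$.
\end{enumerate}
\end{enumerate}
Put $\phi=(1+\sqrt5)/2$, so that $\phi^3-1=2\phi$ and $\phi^3+1=2\phi^2$.

\emph{Case 1.} Let $u_1,u_2,u_3$ be the full rows. A point in one of them sees four slopes towards each of the other two, so at least two slopes are shared. Consider the ordered triples in $V$ which are directly similar to $(u_1,u_2,u_3)$. Every $v\in V$ occupies each position in at least two of them, so there are at least ten.

If the $u_i$ lie on a real line, an extreme point of the convex hull of $V$ cannot occupy the middle position. If they form an equilateral triangle, then $V$ contains at least four equilateral triangles. Two of these share a side and form a rhombus. A fifth point forms at most one equilateral triangle with two vertices of that rhombus, so there are at most three.

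In the remaining case, different triples have different underlying sets, so all ten triangles of $V$ are directly similar. Their shape has a strictly longest or a strictly shortest side. Two points of $V$ at maximal, respectively minimal, distance form that side in three triangles. But only two triangles of the given oriented shape have that side.

\emph{Case 2.} From the origin, $|V^*/U^*|\le6$. Let $G\subset\CC^*$ be the stabilizer of this set of quotients. Kneser's theorem \cite[Theorem~5.5]{TV} gives $|GU^*|+|GV^*|-|G|\le6$, so $|G|\ne1,3$. If $|G|=2$, both $U^*$ and $V^*$ are symmetric under negation. If $|G|\ge4$, each lies in one coset of $G$, and four numbers of equal modulus with sum zero form two opposite pairs. So we may take $U^*=\{\pm1,\pm a\}$ and $V^*=\{\pm1,\pm b\}$. The bound forces $b=\pm a^{\pm1}$, and after scaling $V=U$.

The point $(1,1)$ sees all quotients of $2$, $1-a$, $1+a$. There are seven of them, unless two of these numbers are opposite or the three form a geometric progression. Hence $\pm a\in\{3,\sqrt{-3},2\pm\sqrt5\}$. The point $(a,a)$ gives the same condition for $1/a$. So we may take $a=2+\sqrt5=\phi^3$. Then $(1,a)$ sees the eight slopes $\phi^{-1},1,\phi,\phi^2,\phi^3,-1,-\phi,-\phi^2$.

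\emph{Case 3.} A point $(0,v)$ sees the slopes $\pm(v'-v)$ for all $v'\ne v$ in $V$. So $v$ is the midpoint of two other elements of $V$. Hence the convex hull of $V$ is $[-1,1]$. Let $d_1<\dots<d_4$ be the distances from $1$ to the other elements. The point $(a,1)$ sees all $d_i/(a\pm1)$. Two of these coincide, so $(a+1)/(a-1)$ is real and positive, and we may take $a>1$. Both chains
\begin{gather*}
\tfrac{d_1}{a+1}<\tfrac{d_1}{a}<\tfrac{d_1}{a-1}<\tfrac{d_2}{a-1}<\tfrac{d_3}{a-1}<\tfrac{d_4}{a-1},\\
\tfrac{d_1}{a+1}<\tfrac{d_2}{a+1}<\tfrac{d_2}{a}<\tfrac{d_2}{a-1}<\tfrac{d_3}{a-1}<\tfrac{d_4}{a-1}
\end{gather*}
consist of slopes seen from $(a,1)$, so they agree. This gives $(a+1)/a=a/(a-1)$, which is impossible.

\emph{Case 4.} A point $(u,0)$ of $N$ sees its slopes in opposite pairs, hence at most three up to sign.

(a) Exchanging the blocks if necessary, assume $|a|\ge1$. From $(a,0)$ we see $b/(a-1)$, $b/a$, $b/(a+1)$, which are distinct up to sign. They must include $1/a$ and $1/(2a)$ up to sign. Thus two of $a-1,a,a+1$ have ratio $\pm2$, and up to signs $(a,b)$ is $(2,1/2)$ or $(3,2/3)$. Then $(1,0)$ sees the four distinct positive slopes $1$, $b$, $b/2$, $1/(a+1)$.

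(b) As in Case 3, the point $(0,1)$ shows that $1$ is a midpoint in $V$. So we may take $b\in\{2,3\}$, and likewise $a\in\{2,3\}$. Then $(1,b)$ sees five positive slopes, namely $(b-1)/2$, $b/2$, $(b+1)/2$, $b$, $b+1$. It also sees two negative slopes, towards $(a,\pm1)$.

In (c) and (d), the point $(a,0)$ sees $1/(a\pm1)$, $b/(a\pm1)$ and $1/(2a)$. Two of the first four agree up to sign, so after changing signs $b=(a+1)/(a-1)$. Their inverses are then $a+1$, $a-1$ and $(a-1)^2/(a+1)$. These are distinct up to sign unless $a^2=-1$, and if they are distinct one of them is $\pm2a$. Hence
\begin{equation}\label{eq:a}
(a^2+1)(9a^2-1)(3a^2+1)(a^2+4a-1)=0.
\end{equation}

(c) The point $(1,0)$ sees $1/2$, $b/2$ and $1/(a\pm1)$. A coincidence up to sign gives $(a^2-9)(a^2+3)(a^2+4a-1)=0$. So $a^2+4a=1$, and after Galois conjugation $a=-\phi^3$, $b=\phi^{-1}$. Towards the rows $\pm1$, the point $(\phi^3,1)$ sees the seven slopes $\phi^{-1}$, $\phi^{-2}$ and $\phi^{-i}/2$ for $0\le i\le4$.

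(d) This case is symmetric in $U$ and $V$, and $a=(b+1)/(b-1)$. So $b$ also satisfies \eqref{eq:a}. The last three factors of \eqref{eq:a} give $b\in\{-2,-1/2\}$, $b^2+b+1=0$ and $b^2+b-1=0$ respectively, and none of these values satisfies \eqref{eq:a}. So $a^2=b^2=-1$. Then $(a,0)$ sees $1/(a\pm1)$, $1/(2a)$ and $b/a=\pm1$, which are distinct up to sign.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Suppose $\nu\ge5$. By Propositions~\ref{prop:lines} and~\ref{prop:conic}, $R$ is reduced. The three cases of Lemma~\ref{lem:three} are excluded in Sections~\ref{sec:triple}, \ref{sec:four} and~\ref{sec:CLM}, the last one by Lemma~\ref{lem:grid}.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{thm:main} from \textup{(Q1)} and \textup{(Q2)}]
If the theorem fails, Proposition~\ref{prop:red} gives a critical arrangement with $\nu\ge1$ whose lattice has a non-critical realization. Theorem~\ref{thm:defect} gives $\nu\le4$, which contradicts (Q2).
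\end{proof}

\end{document}
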